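\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of blow-up for the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brendle's theorem that, for $n\ge52$, the solutions
of the Yamabe equation can be noncompact for a smooth metric on $S^n$ that is
not conformally flat. We twist the Euclidean metric along a rotation. On
invariant functions, the Yamabe functional is then exactly the flat Sobolev
quotient with a potential, and the solutions are found by direct minimization.
No Lyapunov--Schmidt reduction, curvature expansion or corrector is needed.
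One more polynomial identity gives the range $25\le n\le51$ of Brendle and
Marques.
\end{abstract}

\maketitle

\section{Introduction}

Put $p=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$, and fix $c>0$. On a closed
Riemannian $n$-manifold, the Yamabe equation and the Yamabe functional are
\begin{equation}\label{yamabe}
c_n^{-1}\Delta_g v-R_gv+c\,v^{p-1}=0,\qquad
E_g(v)=\frac{\int(c_n^{-1}|dv|_g^2+R_gv^2)\,d\mathrm{vol}_g}
{(\int|v|^p\,d\mathrm{vol}_g)^{2/p}}.
\end{equation}
Let $Y(S^n)$ be the Yamabe energy of the round metric.

\begin{theorem}
Let $n\ge25$. There are a $C^\infty$ metric $g$ on $S^n$ and positive functions
$v_\nu\in C^\infty(S^n)$, $\nu\in\mathbb N$, such that
\begin{itemize}
\item[(i)] $g$ is not conformally flat;
\item[(ii)] every $v_\nu$ solves the Yamabe equation \eqref{yamabe};
\item[(iii)] $E_g(v_\nu)<Y(S^n)$ for all $\nu$, and $E_g(v_\nu)\to Y(S^n)$;
\item[(iv)] $\sup_{S^n}v_\nu\to\infty$.
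\end{itemize}
\end{theorem}

\subsection*{Previous work}
The theorem is due to Brendle \cite{B} for $n\ge52$, and to Brendle and Marques
\cite{BM} for $25\le n\le51$. Examples of finite smoothness had been found by
Ambrosetti--Malchiodi \cite{AM} and Berti--Malchiodi \cite{BeM}. The bound
$n\ge25$ is optimal, by the compactness theorem of Khuri--Marques--Schoen
\cite{KMS}.

The proofs in \cite{B,BM} use a metric $\exp(h)$ built from an algebraic Weyl
tensor, and have three main parts. The first is a Lyapunov--Schmidt reduction
to $n+1$ parameters. The second is an expansion of the reduced energy, which
needs an expansion of the scalar curvature, a linear corrector, and pointwise
bounds for the corrector. The third is the computation of the full Hessian of
the limiting energy. The later constructions known to me, including
\cite{M} and the recent papers \cite{GLM,GKW}, adapt this framework.

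\subsection*{What is new}
The statement is known; the proof is new. Each of the three parts is replaced
by a shorter argument.
\begin{enumerate}
\item \emph{An identity replaces the expansion} (Section~\ref{s:metric}). For
our metrics the conformal Laplacian acts on invariant functions exactly as
$-\Delta-V$, with an explicit $V\ge0$.
\item \emph{Minimization replaces the reduction} (Section~\ref{s:min}). We
minimize over a convex cone around one bubble. Since $V\ge0$, the
Cauchy--Schwarz inequality keeps the minimizer off the boundary of the cone.
\item \emph{The Hessian need not be evaluated} (Section~\ref{s:model}). There
is only one translation parameter, and the second derivative in that parameter
automatically has the right sign. What remains is to check that a polynomial in
one variable is not monotone.
\end{enumerate}
The proof for $n\ge52$ is complete at the end of Section~\ref{s:proof}.
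Section~\ref{s:25} is needed only for $25\le n\le51$.

Several ideas are borrowed. The polynomial profiles, and the device of placing
rescaled copies of a profile in disjoint shrinking balls, come from
\cite{B,BM}. Lemma~\ref{l:metric} is a case of the Kaluza--Klein curvature
formula (see \cite[Chapter~9]{Besse}). Lemma~\ref{l:stab} is the local part of
the Bianchi--Egnell inequality \cite{BE}. Both lemmas are proved below. The
compactness step in Proposition~\ref{p:min} follows \cite{BL,BN}. A different
way to pass from the sign of the scale derivative to a critical point, possibly
a saddle, appears in \cite{GKW}.

\subsection*{Notation and classical facts}
Let $H$ be the completion of $C_c^\infty(\R^n)$ for the inner product
$\ip vw=\int\nabla v\cdot\nabla w$. Write $\|\cdot\|$ for its norm and
$|\cdot|_p$ for the $L^p$ norm. No result of \cite{B,BM} is used. Besides
textbook material we use the following facts, which hold for all $n\ge3$.

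\smallskip\noindent
(F1) \emph{The sharp Sobolev inequality} \cite{A,Ta}. With $S=c_nY(S^n)$, we
have $S|v|_p^2\le\|v\|^2$ on $H$. Equality holds for the bubbles
\[
U=U_{y,\eps}=C(n)\Big(\frac{\eps}{\eps^2+|x-y|^2}\Big)^{\frac{n-2}2},
\qquad y\in\R^n,\ \eps>0,
\]
which we normalize by $\|U\|=1$. Their Euler--Lagrange equation is
\begin{equation}\label{bubble}
\ip vU=S^{p/2}\int U^{p-1}v\qquad(v\in H).
\end{equation}

\noindent
(F2) \emph{The spectrum of the round sphere.} If $w$ is orthogonal in $H$ to
$U$, $\partial_\eps U$ and all $\partial_{y_i}U$, then
\[
(p-1)\,S^{p/2}\int U^{p-2}w^2\le\frac n{n+4}\,\|w\|^2 .
\]
Indeed, the metric $U^{p-2}dx^2$ is round, and $w/U$ is orthogonal to the
spherical harmonics of degrees $0$ and $1$. The eigenvalue of the conformal
Laplacian in degree $j$ is $S^{p/2}\frac{(n+2j)(n+2j-2)}{n(n-2)}$, and we take
$j=2$.

\smallskip\noindent
(F3) \emph{The Brezis--Lieb lemma} \cite{BL}. If $v_j$ is bounded in $L^p$ and
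$v_j\to v$ almost everywhere, then $|v_j|_p^p=|v|_p^p+|v_j-v|_p^p+o(1)$.

\smallskip\noindent
(F4) \emph{Regularity} \cite{Tr}. On a closed connected manifold, a nonnegative
$H^1$ weak solution of \eqref{yamabe} is smooth. By the maximum principle, it
is positive unless it vanishes identically.

\smallskip
Let $G$ be the compact group generated by the rotations of the
$(x_1,x_2)$-plane and the reflection $x\mapsto(-x_1,\dots,-x_{n-1},x_n)$. Let
$H_G\subset H$ be the closed subspace of $G$-invariant functions. It contains
the \emph{axial bubbles}
\[
u_q=U_{\xi e_n,\eps},\qquad q=(\xi,\eps)\in\R\times(0,\infty).
\]
The map $q\mapsto u_q$ is smooth and injective, and $u_q\rightharpoonup0$ as
$q$ leaves every compact subset of the half-plane. From now on $n\ge25$; in
particular $2<p<3$.

\section{Twisted metrics}\label{s:metric}

Let $(\rho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. Let
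$A=\sum_{i\ge3}A_i\,dx_i$ be a smooth one-form on $\R^n$ whose coefficients do
not depend on $\theta$. Define
\[
g_A=(dx_1-x_2A)^2+(dx_2+x_1A)^2+\sum_{i\ge3}dx_i^2
=\rho^2(d\theta+A)^2+d\rho^2+\sum_{i\ge3}dx_i^2 .
\]
The coframe in the first expression has determinant $1$. So $g_A$ is a smooth
metric on $\R^n$ with the Euclidean volume form. Pointwise norms without a
subscript are Euclidean, with $|dx_i\wedge dx_j|=1$ for $i\ne j$.

\begin{lemma}\label{l:metric}
If $v$ does not depend on $\theta$, then $|dv|_{g_A}=|dv|$. Moreover,
$R_{g_A}=-\frac12\rho^2|dA|^2$.
\end{lemma}

\begin{proof}
It suffices to work where $\rho>0$. The coframe $\sigma^1=\rho(d\theta+A)$,
$\sigma^2=d\rho$, $\sigma^i=dx_i$ $(i\ge3)$ is orthonormal for $g_A$. This gives
the first claim. Let $a,b$ range over $2,\dots,n$, and write
$dA=\frac12\sum F_{ab}\,\sigma^a\wedge\sigma^b$ with $F$ skew. The structure
equations $d\sigma^i=-\sum_j\omega_{ij}\wedge\sigma^j$,
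$\omega_{ij}=-\omega_{ji}$, are solved by
\[
\omega_{1a}=\delta_{2a}(d\theta+A)+\frac\rho2\sum_bF_{ab}\,\sigma^b,\qquad
\omega_{ab}=-\frac\rho2F_{ab}\,\sigma^1 .
\]
The sectional curvature $K_{ij}$ is the coefficient of $\sigma^i\wedge\sigma^j$
in $d\omega_{ij}+\sum_l\omega_{il}\wedge\omega_{lj}$. Since $d\omega_{1a}$ does
not involve $\sigma^1$, we get $K_{1a}=\frac14\rho^2\sum_bF_{ab}^2$. Also
$K_{ab}=-\frac12\rho^2F_{ab}^2-\frac14\rho^2F_{ab}^2$. Therefore
\[
R_{g_A}=2\sum_aK_{1a}+\sum_{a\ne b}K_{ab}
=-\frac14\rho^2\sum_{a,b}F_{ab}^2=-\frac12\rho^2|dA|^2.\qedhere
\]
\end{proof}

Thus, if $A$ has compact support and $V=\frac{c_n}2\rho^2|dA|^2$, then for
$0\ne v\in H_G$ we have exactly
\begin{equation}\label{J}
c_nE_{g_A}(v)=J(v):=\frac{\|v\|^2-N(v)}{|v|_p^2},
\qquad\text{where}\quad N(v):=\int Vv^2 .
\end{equation}

\section{Local minimizers near a bubble}\label{s:min}

Put $\beta=\frac1{n+4}$.

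\begin{lemma}\label{l:stab}
There is $\kappa_0=\kappa_0(n)\in(0,\frac14)$ with the following property. Let
$v\in H_G$ satisfy $\|v\|=1$ and $a:=\sup_q\ip v{u_q}\ge1-2\kappa_0$. Then
$v=au+w$, where $u$ is an axial bubble, $\|w\|^2=1-a^2$, and
\[
S|v|_p^2\le1-2\beta\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Since $u_q\rightharpoonup0$ as $q$ leaves compact sets, the supremum is
attained at some axial bubble $u$. Then $w=v-au$ is orthogonal to $u$, so
$\|w\|^2=1-a^2\le4\kappa_0$. By maximality, and because all bubbles have norm
$1$, $w$ is orthogonal to $\partial_\eps u$ and $\partial_{y_n}u$. It is
orthogonal to $\partial_{y_i}u$ for $i<n$, because these functions are odd
under the reflection in $G$. So (F2) applies to $w$.

The second derivative of $|t|^p$ is H\"older continuous with exponent $p-2$.
Hence
\[
|au+w|^p\le(au)^p+p(au)^{p-1}w+\tfrac{p(p-1)}2(au)^{p-2}w^2+C|w|^p .
\]
We integrate. The linear term drops out by \eqref{bubble}, and (F1), (F2) give
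\[
S^{p/2}|v|_p^p\le a^p+\frac p2\,a^{p-2}\frac n{n+4}\|w\|^2+C\|w\|^p .
\]
Since $t^{2/p}$ is concave and $a\ge\frac12$, it follows that
\[
S|v|_p^2\le a^2+\frac n{n+4}\|w\|^2+C\|w\|^p=1-4\beta\|w\|^2+C\|w\|^p ,
\]
with $C=C(n)$. As $p>2$, the claim holds when $\kappa_0$ is small.
\end{proof}

\begin{proposition}\label{p:min}
Let $0<\kappa\le\kappa_0$, $0<\gamma<1$ and
$\eta=\frac\beta2\min\{\kappa^2,\gamma\}$. Let $0\le V\in C_c^\infty(\R^n)$,
define $N$ and $J$ as in \eqref{J}, and suppose that $N(v)\le\eta\|v\|^2$ on
$H$. Let $u_0$ be an axial bubble with $N_0:=N(u_0)>0$, and suppose that
\begin{equation}\label{gap}
N(u_q)\le(1-\gamma)N_0\qquad\text{whenever}\quad
1-3\kappa\le\ip{u_q}{u_0}\le1-\kappa .
\end{equation}
Then $J$ has a local minimizer $v\ge0$ in $H_G\setminus\{0\}$ with $\|v\|=1$,
$\ip v{u_0}\ge\frac12$, and
\[
S(1-4N_1)\le J(v)<S,\qquad\text{where}\quad
N_1=\sup\{N(u_q):\ip{u_q}{u_0}\ge1-3\kappa\}.
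\]
\end{proposition}

\begin{proof}
Consider the closed convex cone
\[
\mathcal C=\{v\in H_G:\ip v{u_0}\ge(1-2\kappa)\|v\|\},
\]
and let $\tau$ be the infimum of $J$ on $\mathcal C\setminus\{0\}$. Then
\[
0<S(1-\eta)\le\tau\le J(u_0)=S(1-N_0)<S .
\]

\emph{Step 1: the infimum is attained.} Take a minimizing sequence with
$\|v_j\|=1$. After passing to a subsequence, $v_j\to v$ weakly in $H$, strongly
in $L^2_{\mathrm{loc}}$, and almost everywhere. Then $v\in\mathcal C$, and
$v\ne0$ because $\ip v{u_0}\ge1-2\kappa$. Put $z_j=v_j-v$. We have
$N(v_j)\to N(v)$ and $\|v_j\|^2=\|v\|^2+\|z_j\|^2+o(1)$. By (F3) and $p>2$, we
also have $|v_j|_p^2\le|v|_p^2+|z_j|_p^2+o(1)$. Hence
\[
o(1)=\|v_j\|^2-N(v_j)-\tau|v_j|_p^2
\ge\big(\|v\|^2-N(v)-\tau|v|_p^2\big)+\big(\|z_j\|^2-\tau|z_j|_p^2\big)+o(1).
\]
The second bracket is nonnegative since $\tau<S$. So $J(v)\le\tau$, and $v$ is
a minimizer. By \eqref{bubble}, $|v|$ also lies in $\mathcal C$. We may
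therefore assume that $v\ge0$ and $\|v\|=1$.

\emph{Step 2: the minimizer is close to a bubble.} Write $v=au+w$ as in
Lemma~\ref{l:stab}. Then
\[
1-N(v)=\tau|v|_p^2\le(1-N_0)(1-2\beta\|w\|^2).
\]
Since $N_0\le\eta\le\frac12$, this gives
\begin{equation}\label{lower}
N(v)\ge N_0+\beta\|w\|^2 .
\end{equation}
In particular $\beta\|w\|^2\le\eta$. So
$\|v-u\|^2=2(1-a)\le2\|w\|^2\le\kappa^2$, and
\begin{equation}\label{close}
|\ip u{u_0}-\ip v{u_0}|\le\kappa .
\end{equation}

\emph{Step 3: the minimizer is interior.} Since $V\ge0$, the function
$\sqrt N$ is a seminorm. Hence
\begin{equation}\label{upper}
\sqrt{N(v)}\le\sqrt{N(u)}+\sqrt\eta\,\|w\| .
\end{equation}
Suppose that $\ip v{u_0}=1-2\kappa$. By \eqref{close} and \eqref{gap},
$N(u)\le(1-\gamma)N_0$. Then \eqref{upper} and the Cauchy--Schwarz inequality
give
\[
N(v)\le\Big(1-\gamma+\frac\eta\beta\Big)\big(N_0+\beta\|w\|^2\big)
<N_0+\beta\|w\|^2 ,
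\]
which contradicts \eqref{lower}. So $v$ is an interior point of $\mathcal C$ in
$H_G$, and hence a local minimizer.

Finally, $N(u)\le N_1$ by \eqref{close}, and $\eta\|w\|^2\le\frac14N(v)$ by
\eqref{lower}. So \eqref{upper} gives $N(v)\le4N_1$, and
$J(v)\ge S(1-N(v))\ge S(1-4N_1)$.
\end{proof}

\section{The model potential}\label{s:model}

Let $f\ne0$ be a real polynomial of degree $k$, with $n>4k+8$. Put $s=|x|^2$
and $\alpha=x_3\,dx_4-x_4\,dx_3$. Then
$d(f(s)\alpha)=2f\,dx_3\wedge dx_4+f'\,ds\wedge\alpha$, and $ds\perp\alpha$.
Our model potential is the nonnegative polynomial
\begin{equation}\label{P}
P(x):=\rho^2\,|d(f(s)\alpha)|^2
=4(x_1^2+x_2^2)\big[f^2+(2ff'+sf'^2)(x_3^2+x_4^2)\big].
\end{equation}
It has degree $4k+2<n-4$, so the integral
\[
M(\xi,\eps):=\int P\,u_{(\xi,\eps)}^2
=\eps^2\int P(\xi e_n+\eps x)\,u_{(0,1)}(x)^2\,dx
\]
converges. The function $M$ is a polynomial in $(\xi,\eps)$. It is even in
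$\xi$, and positive for $\eps>0$.

On the sphere of radius $r$ about the origin of $\R^l$, we have the mean values
\begin{equation}\label{means}
\operatorname{mean}(x_i^2)=\frac{r^2}l,\qquad
\operatorname{mean}(x_i^2x_j^2)=\frac{r^4}{l(l+2)}\quad(i\ne j).
\end{equation}
So the mean of $P$ over the sphere $\{|x|^2=s\}$ is $\frac{8s}{n(n+2)}$ times
\[
nf^2+2(f+sf')^2=:\sum_{j=0}^{2k}b_js^j .
\]
Now $\int_0^\infty s^{j+n/2}(1+s)^{2-n}\,ds$ is the Beta integral
$B(\frac n2+1+j,\frac n2-3-j)$. Hence $M(0,\eps)$ is a positive constant times
$\Phi(\eps^2)$, where
\begin{equation}\label{Phi}
\Phi(t)=\sum_{j=0}^{2k}b_j\,t^{j+2}\prod_{i=1}^j\frac{n+2i}{n-6-2i}.
\end{equation}

\begin{lemma}\label{l:max}
If $\Phi'(t)<0$ for some $t>0$, then $M$ has a strict local maximum at some
point $(0,\eps_0)$ with $\eps_0>0$.
\end{lemma}

\begin{proof}
Since $\Phi(0)=0<\Phi(t)$ and $\Phi'(t)<0$, the maximum of $\Phi$ on $[0,t]$ is
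attained at an interior point $\eps_0^2$. It is a strict local maximum, because
$\Phi$ is a nonconstant polynomial. It suffices to show that
$\partial_\xi^2M(0,\eps_0)<0$. Indeed, $M$ is even in $\xi$, so this implies
$M(\xi,\eps)<M(0,\eps)$ for all $(\xi,\eps)$ near $(0,\eps_0)$ with $\xi\ne0$.

Let $\mu$ be the probability measure proportional to
$P(x)(\eps_0^2+s)^{-n}dx$. We differentiate
$\eps^{n-2}(\eps^2+|x-\xi e_n|^2)^{2-n}$ under the integral sign and obtain
\[
\partial_\eps M(0,\eps_0)=C_1\int(s^2-\eps_0^4)\,d\mu,\qquad
\partial_\xi^2M(0,\eps_0)=C_2\int\big(2(n-1)x_n^2-s-\eps_0^2\big)\,d\mu,
\]
with $C_1,C_2>0$. The first integral vanishes, so $\int s\,d\mu\le\eps_0^2$ by
the Cauchy--Schwarz inequality. By \eqref{P}, the density of $\mu$ is
$x_1^2+x_2^2$ times a function that is radial in the $n-2$ variables
$\hat x=(x_1,x_2,x_5,\dots,x_n)$. So \eqref{means} with $l=n-2$ gives
\[
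\int x_n^2\,d\mu=\frac1n\int|\hat x|^2\,d\mu\le\frac1n\int s\,d\mu .
\]
The second integral is therefore at most
$\frac{n-2}n\int s\,d\mu-\eps_0^2<0$.
\end{proof}

\begin{lemma}\label{l:52}
If $n\ge52$ and $f(s)=1-s$, then $\Phi'(t)<0$ for some $t>0$.
\end{lemma}

\begin{proof}
Here $(b_0,b_1,b_2)=(n+2,\,-2(n+4),\,n+8)$. With $z=\frac{n+4}{n-8}\,t$,
formula \eqref{Phi} gives
\[
\Phi'(t)=2(n+2)\,t\,\Big[1-3z+\frac{2(n+8)(n-8)}{(n+4)(n-10)}\,z^2\Big].
\]
At $z=\frac23$ the bracket equals
$-\dfrac{(n-2)(n-52)+48}{9(n+4)(n-10)}$, which is negative.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

For $n\ge52$ take $f(s)=1-s$. For $25\le n\le51$ take the cubic of
Lemma~\ref{l:25} below. In both cases $n>4k+8$, and by Lemma~\ref{l:max} the
function $M$ has a strict local maximum at a point $q_0=(0,\eps_0)$.

\subsection*{The constants}
For $0<\kappa\le\kappa_0$ the sets
\[
D=\{q:\ip{u_q}{u_{q_0}}\ge1-3\kappa\},\qquad
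\Sigma=\{q\in D:\ip{u_q}{u_{q_0}}\le1-\kappa\}
\]
are compact, $q_0\notin\Sigma$, and $D$ shrinks to $\{q_0\}$ as $\kappa\to0$.
So we can fix $\kappa$ and then $\gamma\in(0,\frac12)$ such that
\begin{equation}\label{Mgap}
M\le(1-2\gamma)M(q_0)\quad\text{on }\Sigma .
\end{equation}
Let $\eta$ be as in Proposition~\ref{p:min}.

\subsection*{The metric}
Let $\chi\in C_c^\infty(B_2(0))$ be radial and equal to $1$ on $B_1(0)$. Put
$y_\nu=e_n/\nu$, $r_\nu=1/(8\nu^2)$ and $\lambda_\nu=2^{-\nu}$. The balls
$B_{2r_\nu}(y_\nu)$ are disjoint. For $\delta>0$ define
\[
A=\delta\sum_{\nu\ge1}\chi\Big(\frac{x-y_\nu}{r_\nu}\Big)\,
\lambda_\nu^{2k+1}f\Big(\frac{|x-y_\nu|^2}{\lambda_\nu^2}\Big)\,\alpha .
\]
For each $m$, the $\nu$-th term has $C^m$ norm $O(\lambda_\nu r_\nu^{-m})$,
which is summable. So $A$ is smooth. It has compact support, and both $A$ and
$g_A$ are $G$-invariant. Let $V=\frac{c_n}2\rho^2|dA|^2$. The H\"older and
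Sobolev inequalities give $N(v)\le S^{-1}|V|_{n/2}\|v\|^2$. Fix $\delta$ so
small that $S^{-1}|V|_{n/2}\le\eta$.

Let $\psi=(2/(1+|x|^2))^{(n-2)/2}$ and $g=\psi^{p-2}g_A$. Outside a compact
set, $g$ is the round metric in stereographic coordinates. So it extends to a
smooth $G$-invariant metric on $S^n=\R^n\cup\{\infty\}$.

\subsection*{The minimizers}
For $q=(\xi,\eps)$ put $u_q^\nu=u_{(1/\nu+\lambda_\nu\xi,\,\lambda_\nu\eps)}$.
For each $\nu$ this parametrizes all axial bubbles, and
$\ip{u_q^\nu}{u_{q_0}^\nu}=\ip{u_q}{u_{q_0}}$. On $B_{r_\nu}(y_\nu)$ we have
exactly
\[
V(x)=\tfrac{c_n}2\delta^2\lambda_\nu^{4k+4}\,
P\Big(\frac{x-y_\nu}{\lambda_\nu}\Big).
\]
Outside this ball $V$ is bounded, and
$(u_q^\nu)^2\le C\lambda_\nu^{n-2}|x-y_\nu|^{4-2n}$ for $q\in D$ and large
$\nu$. Since $n>4k+8$, it follows that, uniformly for $q\in D$,
\begin{equation}\label{limit}
\frac{N(u_q^\nu)}{\frac{c_n}2\delta^2\lambda_\nu^{4k+6}}
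=\int_{|x|<r_\nu/\lambda_\nu}P\,u_q^2
+O\big(\lambda_\nu^{n-4k-8}r_\nu^{4-n}\big)\longrightarrow M(q).
\end{equation}
By \eqref{Mgap} and \eqref{limit}, Proposition~\ref{p:min} applies with
$u_0=u_{q_0}^\nu$ for all large $\nu$, and $N_1\to0$ as $\nu\to\infty$. We
discard the other indices. We obtain local minimizers $\phi_\nu\ge0$ of $J$ in
$H_G\setminus\{0\}$ with
\begin{equation}\label{energy}
\|\phi_\nu\|=1,\qquad J(\phi_\nu)<S,\qquad J(\phi_\nu)\to S .
\end{equation}
Moreover, by \eqref{bubble},
\begin{equation}\label{sup}
\tfrac12\le\ip{\phi_\nu}{u_{q_0}^\nu}
=S^{p/2}\int(u_{q_0}^\nu)^{p-1}\phi_\nu
\le C\lambda_\nu^{\frac{n-2}2}\sup\phi_\nu .
\end{equation}

\subsection*{Conclusion}
The map $v\mapsto v/\psi$ identifies $H$ with $H^1(S^n)$. By conformal
invariance and \eqref{J}, $c_nE_g(v/\psi)=J(v)$ for $0\ne v\in H_G$. So the
differential of $E_g$ at $\phi_\nu/\psi$ vanishes on $G$-invariant test
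functions. This differential is $G$-invariant, because $G$ acts by isometries
of $g$ and fixes $\phi_\nu/\psi$. Averaging a test function over $G$ shows that
it vanishes on all of $H^1(S^n)$. That is, in the weak sense,
\[
(-\Delta_g+c_nR_g)(\phi_\nu/\psi)=\Lambda_\nu(\phi_\nu/\psi)^{p-1},\qquad
\Lambda_\nu=J(\phi_\nu)\,|\phi_\nu|_p^{2-p}\ge(1-\eta)S^{p/2}.
\]
Put
\[
v_\nu=\Big(\frac{\Lambda_\nu}{c\,c_n}\Big)^{\frac1{p-2}}\frac{\phi_\nu}\psi .
\]
By (F4), $v_\nu$ is a smooth positive solution of \eqref{yamabe}. This is (ii).
Property (iii) follows from \eqref{energy}, since $S=c_nY(S^n)$. Property (iv)
follows from \eqref{sup}, since $\psi$ is bounded above and $\Lambda_\nu$ is
bounded away from zero.

Finally, a closed simply connected manifold that is locally conformally flat is
conformally diffeomorphic to the round sphere (Kuiper \cite{K}). If $g$ were
locally conformally flat, we would therefore have $E_g\ge Y(S^n)$, contrary to
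(iii). This proves (i). \qed

\section{The dimensions $25\le n\le51$}\label{s:25}

Only Lemma~\ref{l:52} has to be replaced. The cubic below is a multiple of a
member of the one-parameter family used in \cite{BM}. Thanks to
Lemma~\ref{l:max}, it need not be adjusted to the dimension, and there is only
one sign to check.

\begin{lemma}\label{l:25}
If $n\ge25$ and $f(s)=s(s-10)^2-140$, then $\Phi'(1)<0$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
f^2&=19600-28000s+15600s^2-4280s^3+600s^4-40s^5+s^6,\\
(f+sf')^2&=19600-56000s+56800s^2-25120s^3+5200s^4-480s^5+16s^6 .
\end{align*}
So the numbers $(j+2)b_j/8$, for $j=0,\dots,6$, are
\begin{gather*}
4900(n+2),\quad-10500(n+4),\quad7800n+56800,\quad-2675n-31400,\\
450n+7800,\quad-35n-840,\quad n+32 .
\end{gather*}
Insert them in the derivative of \eqref{Phi}, clear denominators, and put
$m=n-25\ge0$. The result is
\begin{align*}
-\frac{\Phi'(1)}{8(n+2)}\prod_{i=1}^6(n-6-2i)
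={}&59m^6+8318m^5+120725m^4+2546420m^3\\
&+11519381m^2+61081742m+2967195 .
\end{align*}
The right side is positive, and so is the product on the left.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Ambrosetti and A.~Malchiodi, \emph{A multiplicity result for
the Yamabe problem on $S^n$}, J. Funct. Anal. 168 (1999), 529--561.

\bibitem{A} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de
Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BeM} M.~Berti and A.~Malchiodi, \emph{Non-compactness and multiplicity
results for the Yamabe problem on $S^n$}, J. Funct. Anal. 180 (2001), 210--241.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. 100 (1991), 18--24.

\bibitem{B} S.~Brendle, \emph{Blow-up phenomena for the Yamabe equation},
J. Amer. Math. Soc. 21 (2008), 951--979.

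\bibitem{BM} S.~Brendle and F.~C.~Marques, \emph{Blow-up phenomena for the
Yamabe equation II}, J. Differential Geom. 81 (2009), 225--250.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise
convergence of functions and convergence of functionals}, Proc. Amer. Math.
Soc. 88 (1983), 486--490.

\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Positive solutions of nonlinear
elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl.
Math. 36 (1983), 437--477.

\bibitem{GKW} L.~Gong, S.~Kim and J.~Wei, \emph{Noncompactness for the constant
$Q_{2N}$-curvature problem}, arXiv:2610.07992.

\bibitem{GLM} L.~Gong, Y.Y.~Li and A.~Matos, \emph{On the sharp vanishing order
of the Weyl tensor at a blow-up point for the Yamabe equation in all
dimensions}, arXiv:2611.33646.

\bibitem{KMS} M.~A.~Khuri, F.~C.~Marques and R.~M.~Schoen, \emph{A compactness
theorem for the Yamabe problem}, J. Differential Geom. 81 (2009), 143--196.

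\bibitem{K} N.~H.~Kuiper, \emph{On conformally-flat spaces in the large},
Ann. of Math. 50 (1949), 916--924.

\bibitem{M} F.~C.~Marques, \emph{Blow-up examples for the Yamabe problem},
Calc. Var. Partial Differential Equations 36 (2009), 377--397.

\bibitem{Ta} G.~Talenti, \emph{Best constant in Sobolev inequality},
Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{Tr} N.~Trudinger, \emph{Remarks concerning the conformal deformation
of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa 22
(1968), 265--274.

\end{thebibliography}
\end{document}
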